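\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qedbox}{\hfill$\square$\medskip}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\bphi}{\overline{\varphi}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the normal transversality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $I$ and $J$ are ideals of a commutative ring $A$, and $M$ is an
$A$-module. Unadorned tensor products and Tor modules are taken over $A$. We
write $\R(J;M)=\oplus_{q\geq 0}J^{q}M$ for the {\em Rees module},
$\G(J;M)=\oplus_{q\geq 0}J^{q}M/J^{q+1}M$ for the {\em associated graded
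module}, and $\G(J)=\G(J;A)$. The multiplication maps
$I^{p}\otimes J^{q}M\rightarrow (I+J)^{p+q}M$ induce a graded surjection
\[
\bphi:\G(I)\otimes\G(J;M)\longrightarrow\G(I+J;M).
\]
Planas-Vilanova \cite[Theorem 1]{planas} gave a homological criterion for
$\bphi$ to be bijective. The aim of this note is to give a short elementary
proof of it, in the following form.

\begin{maintheorem}\label{main}
Suppose that $A$ is noetherian and $M$ is finitely generated. Consider the
conditions:
\begin{itemize}
\item[$(i)$] $\bphi$ is bijective.
\item[$(ii)$] Both $\Tor_{1}(A/I^{p},\R(J;M))$ and $\Tor_{1}(A/I^{p},\G(J;M))$
vanish for every $p\geq 1$.
\item[$(iii)$] $\Tor_{1}(A/I^{p},\G(J;M))$ vanishes for every $p\geq 1$.
\end{itemize}
Then $(ii)\Rightarrow(i)\Leftrightarrow(iii)$, and $(i)$ holds if and only if
$(ii)$ holds locally at every prime containing $J$. One has
$(i)\Leftrightarrow(ii)$ whenever $J$ lies in the Jacobson radical of $A$, and
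whenever $\Tor_{1}(A/I^{p},M)=0$ for every $p\geq 1$. Finally, the rings
$\G(I)\otimes\G(J)$ and $\G(I+J)$ are isomorphic exactly when
$\Tor_{i}(A/I^{p},A/J^{q})=0$ for $i=1,2$ and all $p,q\geq 1$.
\end{maintheorem}

The statement in \cite{planas} consists of the last assertion and of the
equivalence $(i)\Leftrightarrow(ii)$, with no proviso. Read literally, its
implication $(i)\Rightarrow(ii)$ is false. For $A=\mathbb{Z}$, $I=(2)$, $J=(3)$
and $M=\mathbb{Z}/2$, the map $\bphi$ is $0\rightarrow 0$, whereas
$\Tor_{1}(A/I,M)\neq 0$. Assuming $I+J\neq A$ does not help
(Example~\ref{plane}). The correction in Theorem~\ref{main} loses nothing:
since $M$ is a summand of $\R(J;M)$, the vanishing of the modules
$\Tor_{1}(A/I^{p},M)$ is necessary for $(ii)$, and the theorem shows that there
is no other obstruction. The equivalence $(i)\Leftrightarrow(iii)$ needs no
proviso, and shows that the Rees module can be left out of the criterion.

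Under normal flatness, the study of $\bphi$ goes back to Hironaka,
Grothendieck, and Herrmann, Ikeda and Orbanz (see \cite[21.11]{hio} and the
account in \cite{planas}). H\`a, Trung and Trung \cite[Section 3]{htt} obtain
the isomorphism for ideals in disjoint sets of variables. Danila
\cite[Lemme 2.2]{danila} treats the tensor product of two filtered sheaves when
$\Tor_{1}$ vanishes between their graded pieces. The only earlier proof of the
general criterion that we know is the one in \cite{planas}. It factors $\bphi$
through a multi-associated graded module. One factor is handled by a double
induction on the intersections $I^{p}M\cap J^{q}M$, and the other by means of
modules of effective relations and their description as Koszul homology.

We use neither the factorization nor these tools. Lifted to the modules
$I^{p}\otimes J^{q}M$, conditions $(i)$ and $(iii)$ become two very similar
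statements about elements, and each is deduced directly from the other. Two
devices are borrowed. Moving a term from one summand to the next, in the first
half of Proposition~\ref{key}, adapts the telescoping sum of
\cite[Lemma 2.2]{planas}. Pushing an element down a filtration until it
vanishes is classical, as in the proof of the local flatness criterion
\cite[Theorem 22.3]{matsumura}. Apart from the basic properties of $\otimes$
and Tor, the proof of Theorem~\ref{main} quotes only {\em Krull's intersection
theorem} \cite[Theorem 8.9]{matsumura}: if $\mathfrak{a}$ is an ideal of a
noetherian ring, $N$ is a finitely generated module and
$x\in\cap_{r}\mathfrak{a}^{r}N$, then $x=cx$ for some $c\in\mathfrak{a}$.

\section{Normal transversality}

Put $K=I+J$ and, for nonnegative indices,
\[
T_{p,q}=I^{p}\otimes J^{q}M,\qquad
T_{n}=\bigoplus_{j=0}^{n}T_{n-j,j},\qquad
T_{n}^{\geq q}=\bigoplus_{j=q}^{n}T_{n-j,j}\quad(q\leq n).
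\]
Let $\varphi$ denote the multiplication map from any of these modules to $M$.
Expanding $(I+J)^{n-q}$ gives
\begin{equation}\label{image}
\varphi(T_{n}^{\geq q})=K^{n-q}J^{q}M .
\end{equation}
The natural maps $T_{p+r,q}\rightarrow T_{p,q}$ and
$T_{p,q+r}\rightarrow T_{p,q}$ commute with $\varphi$, and their images are
$I^{r}T_{p,q}$ and $J^{r}T_{p,q}$.

\begin{lemma}\label{dictionary}
Conditions $(i)$ and $(iii)$ are equivalent, respectively, to:
\begin{itemize}
\item[$(a)$] For all $n\geq 0$, if $x\in T_{n}$ and $\varphi(x)\in K^{n+1}M$,
then $x\in KT_{n}$.
\item[$(b)$] For all $p\geq 1$ and $q\geq 0$, if $x\in T_{p,q}$ and
$\varphi(x)\in J^{q+1}M$, then $x\in JT_{p,q}$.
\end{itemize}
\end{lemma}

\noindent{\em Proof}. By right exactness of the tensor product, the surjection
$\bphi$ is, in degree $n$, the map $T_{n}/KT_{n}\rightarrow K^{n}M/K^{n+1}M$
induced by $\varphi$. Condition $(a)$ says that it is injective. Next,
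$\Tor_{1}(A/I^{p},N)$ is the kernel of $I^{p}\otimes N\rightarrow N$ for any
module $N$. For $N=J^{q}M/J^{q+1}M$ this is the map
$T_{p,q}/JT_{p,q}\rightarrow J^{q}M/J^{q+1}M$ induced by $\varphi$. Condition
$(b)$ says that it is injective. \qedbox

\begin{proposition}\label{key}
Condition $(b)$ implies $(a)$. The converse holds if $A$ is noetherian and $M$
is finitely generated.
\end{proposition}

\noindent{\em Proof}. Assume $(b)$. Since $K^{n+1}M=\varphi(KT_{n})$, it
suffices to prove $(a)$ when $\varphi(x)=0$. We do so for
$x\in T_{n}^{\geq q}$, by descending induction on $q$. For $q=n$, the map
$\varphi$ is injective on $T_{0,n}=J^{n}M$, so $x=0$. For $q<n$, put $p=n-q$
and write $x=y+z$ with $y\in T_{p,q}$ and $z\in T_{n}^{\geq q+1}$. Then
$\varphi(y)=-\varphi(z)\in J^{q+1}M$, so $y\in JT_{p,q}$ by $(b)$. Hence
$\varphi(y)\in I^{p}J^{q+1}M$, that is, $\varphi(y)=\varphi(y')$ for some
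$y'\in IT_{p-1,q+1}$. The induction hypothesis applies to $y'+z$, and therefore
$x=y-y'+(y'+z)\in KT_{n}$.

Now assume $(a)$. Let $x\in T_{p,q}$ be as in $(b)$, and put $n=p+q$. Take the
largest $m$ with $q+1\leq m\leq n$ such that $\varphi(x)=\varphi(y)$ for some
$y\in T_{m}^{\geq q+1}$; by (\ref{image}), the value $m=q+1$ qualifies. If
$m<n$, then $\varphi(y)\in K^{n}M\subseteq K^{m+1}M$, and $(a)$ puts $y$ in
$KT_{m}\cap T_{m}^{\geq q+1}=KT_{m}^{\geq q+1}$. By (\ref{image}) this gives
$\varphi(x)\in\varphi(T_{m+1}^{\geq q+1})$, against the choice of $m$. Thus
$m=n$, and $x-y\in KT_{n}$ by $(a)$. Taking the component in $T_{p,q}$, we get
\[
x\in IT_{p,q}+JT_{p,q}.
\]
So, modulo $JT_{p,q}$, the element $x$ is the image of some $x'\in T_{p+1,q}$,
and again $\varphi(x')\in J^{q+1}M$. Repeating the argument with $x'$, and so
on, we find that the class $\overline{x}$ of $x$ in $T_{p,q}/JT_{p,q}$ lies in
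$I^{r}(T_{p,q}/JT_{p,q})$ for every $r$. By Krull's theorem,
$\overline{x}=c\overline{x}$ for some $c\in I$. But $\overline{x}$ belongs to
$\Tor_{1}(A/I^{p},J^{q}M/J^{q+1}M)$, which is killed by $I^{p}$. Hence
$\overline{x}=c^{p}\overline{x}=0$. \qedbox

\noindent{\em Proof of Theorem~\ref{main}}. Lemma~\ref{dictionary} and
Proposition~\ref{key} give $(i)\Leftrightarrow(iii)$. The modules in $(iii)$
are killed by $J$. So $(iii)$ follows from $(ii)$, and even from $(ii)$ at the
primes containing $J$.

Conversely, assume $(i)$, so that $(iii)$ and $(b)$ hold. Let $x$ belong to
$\Tor_{1}(A/I^{p},J^{q}M)$, the kernel of $\varphi$ on $T_{p,q}$. By $(b)$, $x$
is the image of an element of $T_{p,q+1}$, which is again killed by $\varphi$.
Repeating, we get $x\in\cap_{r}J^{r}T_{p,q}$, so $x=dx$ for some $d\in J$ by
Krull's theorem. Therefore $x$ vanishes at every prime containing $J$, and
$x=0$ if $J$ lies in the Jacobson radical. If instead $\Tor_{1}(A/I^{p},M)=0$,
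then $x=d^{q}x=0$, because multiplication by $d^{q}$ on $J^{q}M$ factors as
$J^{q}M\subseteq M\xrightarrow{d^{q}}J^{q}M$.

It remains to treat $M=A$, where the three conditions are now known to be
equivalent. A surjective endomorphism of a noetherian ring is injective, so
the rings $\G(I)\otimes\G(J)$ and $\G(I+J)$ are isomorphic if and only if $(i)$
holds. Write $H_{i}=\Tor_{i}(A/I^{p},-)$. For $q\geq 0$ we have
$H_{1}(J^{q})\simeq H_{2}(A/J^{q})$ and an exact sequence
\[
H_{2}(A/J^{q})\rightarrow H_{1}(J^{q}/J^{q+1})\rightarrow
H_{1}(A/J^{q+1})\rightarrow H_{1}(A/J^{q}).
\]
Thus $(ii)$ gives $H_{2}(A/J^{q})=0$ and, by induction from $A/J^{0}=0$, also
$H_{1}(A/J^{q})=0$. In the other direction, the vanishing of all these modules
gives $(iii)$. \qedbox

\section{Some examples}

\begin{example}\label{plane}{\rm
Take $A=k[s,t]$ with $k$ a field, $I=(s)$, $J=(t)$ and $M=A\oplus A/(s,t-1)$.
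Since $t$ acts as the identity on the second summand, that summand contributes
to neither side of $\bphi$. So $\bphi$ is the identity of a polynomial ring in
two variables over $k$, and $(i)$ holds. However,
$\Tor_{1}(A/I,M)=(0:_{M}s)\simeq k$, so $(ii)$ fails.

The step of \cite{planas} that needs an additional hypothesis is the last
assertion of its Proposition~2.4, where bijectivity is lifted from associated
graded modules to Rees modules. Applied to the unit ideal, that assertion would
make every surjection of finitely generated modules injective.
}\end{example}

\begin{example}{\rm
For $A$ noetherian, we can list the pairs $I,J$ for which
$(i)\Rightarrow(ii)$ fails for some finitely generated $M$. They are those for
which some maximal ideal $\mathfrak{m}$ satisfies $I\subseteq\mathfrak{m}$,
$I_{\mathfrak{m}}\neq 0$ and $J\not\subseteq\mathfrak{m}$. Given such an
$\mathfrak{m}$, take $M=A/\mathfrak{m}$. Both sides of $\bphi$ are zero, while
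$\Tor_{1}(A/I,M)=I/\mathfrak{m}I\neq 0$ by Nakayama's lemma. If there is no
such $\mathfrak{m}$, then $A/I^{p}$ is free at every maximal ideal not
containing $J$, and Theorem~\ref{main} covers the other maximal ideals.
}\end{example}

The uniform bounds of \cite[Section 5]{planas} use only the implication
$(ii)\Rightarrow(i)$, so these examples do not affect them. The isomorphism
needed there is the normally flat case \cite[Proposition 3.4]{planas}, which
can be read off from $(iii)$.

\begin{proposition}
Suppose that $A$ is noetherian, $M$ is finitely generated and $\G(J;M)$ is flat
over $A/J$. If $I$ is generated by an $A/J$-regular sequence
$x_{1},\ldots,x_{r}$, then $\bphi$ is bijective.
\end{proposition}

\noindent{\em Proof}. Sending $X_{i}$ to the class of $x_{i}$ gives surjections
\[
(A/K)[X_{1},\ldots,X_{r}]\longrightarrow\G(I)\otimes A/J
\longrightarrow\G(K;A/J).
\]
Their composite is bijective, because a regular sequence is quasi-regular
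\cite[Theorem 16.2]{matsumura}. Hence so is the second map, which is $\bphi$
for the module $A/J$. By Theorem~\ref{main}, $\Tor_{1}(A/I^{p},A/J)=0$ for all
$p\geq 1$. By flatness,
\[
\Tor_{1}(A/I^{p},\G(J;M))\simeq\Tor_{1}(A/I^{p},A/J)\otimes_{A/J}\G(J;M)=0 .
\]
So $M$ satisfies $(iii)$, and therefore $(i)$. \qedbox

\end{document}
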